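\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ve}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Heights of Kleinian group orbits]{A short proof of the asymptotic local-global theorem for heights of Kleinian group orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiao and Zhang proved that almost all admissible integers are inverse heights in an orbit of a subgroup of a Bianchi group, provided that the subgroup is geometrically finite, has a rank two cusp, and has critical exponent close to $2$. We give a short proof with no spectral theory. It applies to every non-elementary subgroup with a rank two cusp.
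\end{abstract}

\maketitle

\section{Introduction}

Which integers does a polynomial represent on an orbit of a thin group of integer matrices? The affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS} finds almost primes among these values. In a few cases the circle method shows much more, namely that almost every integer passing the congruence obstructions is represented. Bourgain and Kontorovich \cite{BK} did this for Apollonian curvatures. Fuchs, Stange and Zhang \cite{FSZ} treated a large class of circle packings, and Zhang \cite{Zh} treated linear forms on orbits of Fuchsian groups with parabolic elements.

Xiao and Zhang \cite{XZ} considered the following case. Let $D$ be a positive squarefree integer, let $\cO=\Z[\sqrt{-D}]$, and let $\Gamma<\SL_2(\cO)$ act on the upper half space $\mathbb H^3$. If $\gamma$ has bottom row $(c,d)$, the point $\gamma\mathbf j$ lies at height $1/H(\gamma)$, where
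\[
H(\gamma)=|c|^2+|d|^2\in\Z .
\]
A positive integer is \emph{admissible} if it lies in $H(\Gamma)+q\Z$ for every $q\ge1$. Write $\mathcal A(\Gamma)$ for the set of admissible integers. It is conjectured in \cite{XZ} that $\mathcal A(\Gamma)\setminus H(\Gamma)$ is finite when $\Gamma$ is geometrically finite with critical exponent $\delta(\Gamma)>1$. We prove the following density one statement.

\begin{theorem}\label{main}
Let $\Gamma$ be a non-elementary subgroup of $\SL_2(\cO)$ containing a rank two parabolic subgroup. Then $\mathcal A(\Gamma)$ consists of the positive integers in a finite union of residue classes, and there is $\eta>0$, depending only on $\Gamma$, such that
\[
\frac{\#\big(H(\Gamma)\cap[0,N]\big)}{\#\big(\mathcal A(\Gamma)\cap[0,N]\big)}=1+O(N^{-\eta}).
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{XZ} is this estimate under two more hypotheses: $\Gamma$ is geometrically finite, and $\delta(\Gamma)>\delta_0$ for an absolute $\delta_0$ close to $2$. (The rank two subgroup is called ``hyperbolic'' in that statement; the remarks after it and the proof show that parabolic is meant.) Elementary Kleinian groups have $\delta\le1$, so Theorem \ref{main} gives that result with any $\delta_0\in(1,2)$.
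\end{remark}

\begin{remark}
The proof in \cite{XZ} relies on a uniform spectral gap, effective orbit counting and the strong approximation theorem. We need none of these. Our deepest input is Weil's bound for Kloosterman sums. Two changes make this possible.

First, we average over continued fraction words in two parabolic subgroups, instead of over a norm ball in $\Gamma$. The last digit of a word runs through a box, so the equidistribution needed on the major arcs comes from counting lattice points in that box.

Second, on the minor arcs we collect the quadratic polynomials with the same leading coefficient \emph{before} applying Poisson summation. These terms require the longest analysis in \cite{XZ}. Once collected, they are bounded by Parseval's identity and the divisor bound.
\end{remark}

\begin{remark}
The framework is that of \cite{BK} and \cite{XZ}: a family of shifted binary forms with small coefficients, Poisson summation, and a mean square bound by Kloosterman's method \cite{Kl}. The forms themselves, and the distinction between equal and unequal leading coefficients, appear in \cite{XZ}. The use of shifted binary forms goes back to Sarnak \cite{Sa}, and Bourgain and Fuchs \cite{BF} showed how to exploit the near independence of forms with different shifts. We obtain enough words from the divergence of $\sum_{w\ne0}|w|^{-2}$ over $\cO$. This is the mechanism behind Beardon's theorem \cite{Be} that a rank two cusp forces $\delta>1$ in a non-elementary group.
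\end{remark}

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$, $e_q(t)=e(t/q)$ and $\Tr z=z+\bar z$. Inside $e_q$, a fraction with denominator prime to $q$ is read modulo $q$. We identify $z_1+z_2\sqrt{-D}$ with $(z_1,z_2)$. The letter $p$ denotes a rational prime, $\tau$ is the divisor function, $\sum'$ runs over reduced residues, and $c_q(h)=\sum'_{r(q)}e_q(rh)$. Implied constants may depend on $\Gamma$ and on $\ve>0$, which is arbitrarily small and may change from line to line.

\section{Setup of the Problem and the Circle Method}

\subsection{Coordinates adapted to two cusps}
Replacing the parabolic subgroup by the group of its squares, we get a unipotent group $P\cong\Z^2$ in $\Gamma$. It fixes a nonzero column $f=(f_1,f_2)^t$ over $\mathbb Q(\sqrt{-D})$. Since $\Gamma$ is non-elementary, some conjugate $P'<\Gamma$ fixes a column $f'$ independent of $f$. Put $f^\perp=(-\bar f_2,\bar f_1)^t$, and scale $f'$ so that $f^\perp=\alpha f+f'$ with $\alpha\in\mathbb Q(\sqrt{-D})$. After multiplying $f$ and $f'$ by the same positive integer, both are integral. The matrices $g=(f\ f')$ and $(f\ f^\perp)$ have the same determinant $E=|f_1|^2+|f_2|^2$.

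Let $V=(0,1)\Gamma g\subset\cO^2$. For $v=(x,y)=(0,1)\gamma g$, put $s=\alpha x+y=(0,1)\gamma f^\perp\in\cO$. Then
\begin{equation}\label{Phi}
\Phi(v):=|x|^2+|s|^2=E\cdot H(\gamma).
\end{equation}
Both $(x,y)$ and $(x,s)$ are rows of integral matrices of determinant $E$, so
\begin{equation}\label{unimod}
E\in x\cO+y\cO,\qquad E\in x\cO+s\cO .
\end{equation}
The groups $g^{-1}Pg$ and $g^{-1}P'g$ preserve $V$. They consist respectively of matrices
\[
u^+(t)=\mat{1&t\\0&1},\qquad u^-(t)=\mat{1&0\\t&1},
\]
where in each case $t$ runs over a lattice in $\mathbb Q(\sqrt{-D})$. Hence there is a positive multiple $M_0$ of $2DE$, with $M_0\alpha\in\cO$, such that
\begin{equation}\label{moves}
(x,y)\in V,\ t\in M_0\cO\quad\Longrightarrow\quad (x,y+tx)\in V\ \text{ and }\ (x+ty,y)\in V .
\end{equation}
Put $M=M_0^8$. We call an element of $\cO$ \emph{primitive} if no prime $p\nmid M$ divides it.

For $v\in V$ write $x\bar s=b_1+b_2\sqrt{-D}$. The linear form $z\mapsto\Tr(zx\bar s)$ maps $\cO$ onto $\ell(v)\Z$, where $\ell(v)=\gcd(2b_1,2Db_2)$. We call $v$ \emph{regular} if $\ord_p\ell(v)<\ord_pM$ for all $p\mid M$. This forces $x\ne0$. Lemma \ref{regular} will show that regular vectors account for all classes of $\Phi(V)$ modulo $M^2$.

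Until Section \ref{final} we fix a regular $v_0=(x_0,y_0)\in V$. Implied constants may depend on it, since only finitely many $v_0$ will be used. Define $L$ and $n_0$ by
\[
L=M\gcd(\ell(v_0),M),\qquad n_0\equiv\Phi(v_0)\pmod L,\qquad -L<n_0\le0 .
\]
Let $v\in V$ with $v\equiv v_0\pmod{M^3}$. Then $x$ and $s$ agree modulo $M^2$ with their values at $v_0$. So $\gcd(\ell(v),M)=L/M$, the vector $v$ is regular, and $\Phi(v)\equiv n_0\pmod L$. For $z\in\cO$ put
\begin{equation}\label{Q}
\begin{aligned}
Q_v(z)=\frac{\Phi(x,y+Mzx)-n_0}{L}
&=A_v|z|^2+\frac ML\Tr(zx\bar s)+\frac{\Phi(v)-n_0}{L}\\
&=A_v|z-z_v|^2+\kappa_v,
\end{aligned}
\end{equation}
where
\[
a_v=|x|^2,\qquad A_v=\frac{M^2a_v}{L},\qquad z_v=-\frac{s\bar x}{Ma_v},\qquad \kappa_v=\frac{a_v-n_0}{L}>0 .
\]
The polynomial $Q_v$ has integer coefficients in $z_1,z_2$. By regularity, $A_v$ has the same prime factors as $Ma_v$, and the linear part of $Q_v$ is nonzero modulo every $p\mid M$.

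\subsection{The ensemble}
Since $\sum_{w\in\cO\setminus\{0\}}|w|^{-2}$ diverges, we can fix $U$ with
\[
Z:=\sum_{w\in\cO,\ 1\le|w|\le U}|w|^{-2}\ge 8M^6 .
\]
Let $N$ be large and $T=N^{1/100}$. Let $J$ be the largest odd integer with $(8M^3U)^J\le T$, and put
\[
W=2^J,\qquad Q_0=W^{1/8},\qquad \mathcal B=\{k+k'\sqrt{-D}:\ k,k'\in\Z,\ 1\le k,k'\le W\}.
\]
With $\eta=\log2/(1600\log(8M^3U))$ we have
\begin{equation}\label{param}
N^{2\eta}\ll Q_0\le W\le T .
\end{equation}

Put $t_0=x_0$, and fix $t_1\in y_0+M^3x_0\cO$ with $|t_1|\ge|t_0|$. Define
\[
t_{j+1}=t_{j-1}+M^3w_jt_j\qquad(1\le j\le J+2),
\]
choosing the digits $w_j$ at random, one after another, as follows.
\begin{itemize}
\item For $j\le J$, each $w\in\cO$ with $1\le|w|\le U$ has probability $1/(Z|w|^2)$.
\item For $j=J+1$ and $j=J+2$, the digit is uniform among the elements of $\mathcal B$ which make $t_{j+1}$ primitive. By Lemma \ref{sieve} there are $\gg W^2$ of these.
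\end{itemize}
By \eqref{moves}, and because $J$ is odd, the vector $v=(x,y)=(t_{J+3},t_{J+2})$ lies in $V$ and is congruent to $v_0$ modulo $M^3$. Let $\Omega$ be the set of vectors obtained in this way, and let $\omega(v)$ be the probability of $v$. Our representation function is
\begin{equation}\label{R}
R(m)=e^{-2\pi m/N}\sum_{v\in\Omega}\omega(v)\frac{A_v\sqrt D}{\pi}\,\#\{z\in\cO:Q_v(z)=m\}.
\end{equation}
If $R(m)\ne0$, then $n_0+Lm\in\Phi(V)$.

\subsection{The circle method}
We have
\[
\widehat R(\theta):=\sum_mR(m)e(m\theta)=\sum_{v\in\Omega}\omega(v)F_v(\theta),\qquad
F_v(\theta)=\frac{A_v\sqrt D}{\pi}\sum_{z\in\cO}e\big(Q_v(z)(\theta+i/N)\big).
\]
By Dirichlet's theorem, $\mathbb R/\Z$ is covered by the arcs
\begin{equation}\label{arcs}
\theta=\frac rq+\beta,\qquad q\le\sqrt N,\quad (r,q)=1,\quad|\beta|\le\frac1{q\sqrt N}.
\end{equation}
Each $\theta$ lies in at most six of them. Indeed, the arcs with $q<\sqrt N/2$ are disjoint, and the other arcs containing $\theta$ have centers that are within $2/N$ of $\theta$ and at least $1/N$ apart. On each arc we write $\zeta=\beta+i/N$, so that $|\zeta|\le2/(q\sqrt N)$.

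The \emph{major arcs} are those with $q\le Q_0$, and the rest are the \emph{minor arcs}. For $\xi\in\Z^2$ let
\[
S_v(q,r,\xi)=\frac1{q^2}\sum_{z\in\cO/q\cO}e_q\big(rQ_v(z)+\xi\cdot z\big).
\]
Define
\[
G\Big(\frac rq+\beta\Big)=\frac{i}{2\pi\zeta}\sum_{v\in\Omega}\omega(v)S_v(q,r,0)
\]
on the major arcs, and $G=0$ off them. The main term and the error term are
\[
\mathcal M_N(m)=\int_0^1G(\theta)e(-m\theta)\,d\theta,\qquad \mathcal E_N(m)=R(m)-\mathcal M_N(m).
\]
Proposition \ref{major} bounds $\mathcal M_N$ from below, and Proposition \ref{minor} bounds $\mathcal E_N$ in mean square.

\section{Some Lemmas}

We use the following classical facts; see \cite[Chapters 1, 3 and Corollary 11.12]{IK}. Both $\tau(k)$ and the number of elements of $\cO$ of norm $k\ge1$ are $O(k^\ve)$. For all integers $a,b$,
\begin{equation}\label{classical}
\Big|\sum_{t(q)}e_q(at^2+bt)\Big|\le q^{1/2}(2a,q)^{1/2},\qquad
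\Big|\sideset{}{'}\sum_{r(q)}e_q\Big(ar+\frac br\Big)\Big|\le\tau(q)\,q^{1/2}(a,q)^{1/2}.
\end{equation}
The second inequality is Weil's bound. If $(2a,q)=1$, then $\sum_{t(q)}e_q(at^2)=(\frac aq)\epsilon_q\sqrt q$, where $\epsilon_q$ depends only on $q$ and $\epsilon_q^2=(\frac{-1}q)$. Finally $|c_q(h)|\le(q,h)$, so for $h\ne0$ and fixed $\sigma>1$,
\begin{equation}\label{tail}
\sum_{q>Q_0}\frac{|c_q(h)|}{q^\sigma}\le\sum_{k\mid h}k\sum_{q>Q_0,\ k\mid q}q^{-\sigma}\ll\tau(|h|)\,Q_0^{1-\sigma}.
\end{equation}

The first lemma takes care of the primes dividing $M$.

\begin{lemma}\label{regular}
For every $v\in V$ there is a regular $v'\in V$ with $\Phi(v')\equiv\Phi(v)\pmod{M^2}$.
\end{lemma}

\begin{proof}
Every matrix in $\SL_2(\cO/M^3\cO)$ congruent to $I$ modulo $M_0^2$ is the reduction of an integral matrix preserving $V$. Indeed, if its upper left entry is $a=1+M_0^2t$, then $a$ is a unit and
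\[
\mat{a&b\\c&d}=u^-\Big(\frac{c-M_0t}{a}\Big)\,u^+(M_0)\,u^-(M_0t)\,u^+\Big(\frac{b-M_0}{a}\Big).
\]

Let $C_1=(1-M)/(1+M)$ and $C_2=2M_0^4/(1+M)$, so that $C_1^2+C_2^2=1$. The rotation
\[
(x,s)\mapsto(C_1x-C_2s,\ C_2x+C_1s)
\]
preserves $\Phi$ and is congruent to $I$ modulo $M_0^4$. Since $M_0\alpha\in\cO$, its matrix $\rho$ in the coordinates $(x,y)$ is congruent to $I$ modulo $M_0^2$. It sends $B=x\bar s$ to
\[
B'=C_1C_2(|x|^2-|s|^2)+C_1^2B-C_2^2\bar B .
\]
Let $p\mid M$, and suppose that $p^k$ divides both $B$ and $B'$, working locally at $p$. Then $p^k$ divides $C_2(|x|^2-|s|^2)$. It also divides $C_2(|x|^2+|s|^2)$, because $(|x|^2+|s|^2)^2=(|x|^2-|s|^2)^2+4|B|^2$. By \eqref{unimod}, the ideal generated by $|x|^2,|s|^2,B,\bar B$ contains $E^2$. Hence $p^k\mid4M_0^4E^2$. So for one choice of $\rho_p\in\{I,\rho\}$,
\[
\ord_p\ell(v\rho_p)\le\ord_p(8DE^2M_0^4)\le\ord_pM_0^7<\ord_pM .
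\]
By the Chinese remainder theorem and the first paragraph, some $v'\in V$ is congruent to $v\rho_p$ modulo the $p$-part of $M^3$ for every $p\mid M$. The corresponding values of $(x,s)$ agree modulo the $p$-part of $M^2$. Thus $v'$ is regular and $\Phi(v')\equiv\Phi(v)\pmod{M^2}$.
\end{proof}

The next two lemmas describe the ensemble.

\begin{lemma}\label{sieve}
Let $t,y\in\cO$ satisfy $0<|t|\le|y|\le N$ and $E\in t\cO+y\cO$. Put $x_w=t+M^3wy$. Let $(q,M)=1$, and fix a class of $w$ modulo $q$ on which no prime factor of $q$ divides $x_w$. The number of $w\in\mathcal B$ in this class with $x_w$ primitive is
\[
\frac{W^2}{q^2}\prod_{p\,\nmid\,qM|y|^2}\Big(1-\frac1{p^2}\Big)+O(W^{3/2}N^\ve).
\]
\end{lemma}

\begin{proof}
Note that $x_w\ne0$ for $w\in\mathcal B$. We detect primitivity by summing $\mu(k)$ over the positive integers $k\mid x_w$ with $(k,qM)=1$. If $(k,|y|^2)=1$, the condition $k\mid x_w$ defines one class of $w$ modulo $k$. Otherwise it has no solution, since a prime ideal containing $k$, $y$ and $x_w$ would contain $t$, and hence $E$.

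Each $k\le\sqrt W$ prime to $qM|y|^2$ therefore contributes $\mu(k)W^2/(qk)^2+O(W)$. Together these give the main term, with error $O(W^{3/2})$. The terms $\sqrt W<k\le W$ contribute $\ll\sum W^2/k^2\ll W^{3/2}$.

Now let $k>W$, and split $\mathcal B$ into $W$ horizontal rows. The $\sqrt{-D}$-coordinate of $x_w\bar y=t\bar y+M^3|y|^2w$ is constant on each row, is $O(N^3)$, and vanishes on at most one row. If $k\mid x_w$, then $k$ divides this coordinate. On a row where it is nonzero, there are thus $O(N^\ve)$ possible $k$, each with at most one $w$. On the remaining row, each $w$ allows $O(N^\ve)$ values of $k$. So these terms contribute $O(WN^\ve)$.
\end{proof}

\begin{lemma}\label{ensemble}
For $v\in\Omega$ we have $A_v\ll T^2$ and $\omega(v)A_v\ll1/W$. The map $(v,z)\mapsto(x,y+Mzx)$ is injective on $\Omega\times\cO$.
\end{lemma}

\begin{proof}
By induction, $|t_j|\le|t_{j+1}|\le2M^3|w_j||t_j|$. Hence all $t_j$ are $\ll(2M^3U)^JW^2\le T$, and $A_v\ll T^2$. In view of \eqref{unimod}, Lemma \ref{sieve} with $q=1$ applies at the last two steps and gives $\gg W^2$ choices at each.

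For $t\neq0$, a residue class modulo $Mt$ contains at most one element of absolute value $\le|t|$. Since $|y|\le|x|$, this proves the injectivity. It also shows that $(t_{j+1},t_j)$ determines $t_{j-1}$, so $v$ determines its digits.

Consider the product of $|t_{j+1}|^2$ with the probability of $(w_1,\dots,w_j)$. Each of the first $J$ steps multiplies it by at most $4M^6/Z\le1/2$, and each of the last two by $O(1)$. Thus $\omega(v)|x|^2\ll2^{-J}=1/W$.
\end{proof}

The last two lemmas evaluate $F_v$ on an arc. Write $\chi(q)$ for the Jacobi symbol $(\frac{-D}{q})$.

\begin{lemma}\label{gauss}
Let $v\in\Omega$ and $(r,q)=1$. Then $S_v(q,r,\xi)\ll T^2/q$. If $(q,A_v)=1$, then
\begin{equation}\label{gaussformula}
S_v(q,r,\xi)=\frac{\chi(q)}q\,e_q\Big(r\kappa_v+\xi\cdot z_v-\frac{D\xi_1^2+\xi_2^2}{4DA_vr}\Big).
\end{equation}
If $(q,A_v)>1$, then $S_v(q,r,0)=0$.
\end{lemma}

\begin{proof}
The sum over $z$ is a product of two Gauss sums, with leading coefficients $rA_v$ and $rDA_v$. So the bound follows from \eqref{classical}. If $(q,A_v)=1$, then $q$ is prime to $Ma_v$, and hence to $2D$ and to the denominators of $z_v$ and $\kappa_v$. Completing the square gives \eqref{gaussformula}.

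Suppose that $p\mid(q,A_v)$, and let $\Lambda$ be the linear part of $Q_v$. Replacing $z$ by $z+(q/p)t$ shows that $S_v(q,r,0)=e_p(r\Lambda(t))S_v(q,r,0)$ for all $t\in\cO$. It suffices to show that $\Lambda$ is nonzero modulo $p$, which we already know when $p\mid M$. If $p\nmid M$, then $p\mid x\bar x$. If $\Lambda$ vanished modulo $p$, we would also have $p\mid x\bar s$, and hence $p\mid xE$ by \eqref{unimod}. This is impossible because $x$ is primitive.
\end{proof}

\begin{lemma}\label{poisson}
Let $v\in\Omega$. On each arc \eqref{arcs},
\[
F_v\Big(\frac rq+\beta\Big)=\sum_{\xi\in\Z^2}S_v(q,r,\xi)\,\cJ_v(\beta,q,\xi),
\]
where $\cJ_v$ does not depend on $r$ and satisfies
\[
\cJ_v(\beta,q,0)=\frac{i}{2\pi\zeta}+O(T^2),\qquad|\cJ_v(\beta,q,0)|\le\frac1{|\zeta|},\qquad\sum_{\xi\ne0}|\cJ_v(\beta,q,\xi)|\ll T^2q\sqrt N .
\]
\end{lemma}

\begin{proof}
Poisson summation in each class of $z$ modulo $q$ gives the identity, with the Gaussian integral
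\[
\cJ_v(\beta,q,\xi)=\frac{A_v\sqrt D}{\pi}\int_{\mathbb R^2}e\Big(\zeta Q_v(z)-\frac{\xi\cdot z}q\Big)dz_1dz_2
=\frac i{2\pi\zeta}\,e\Big(\zeta\kappa_v-\frac{\xi\cdot z_v}{q}-\frac{D\xi_1^2+\xi_2^2}{4DA_vq^2\zeta}\Big).
\]
The claims for $\xi=0$ follow from $0<\kappa_v\ll T^2$ and $\operatorname{Im}\zeta>0$. We have $\operatorname{Im}(-1/\zeta)=1/(N|\zeta|^2)$, and $\sum_{\xi\ne0}\exp(-|\xi|^2/Y)\ll Y$ for all $Y>0$. Therefore
\[
\sum_{\xi\ne0}|\cJ_v(\beta,q,\xi)|\le\frac1{|\zeta|}\sum_{\xi\ne0}\exp\Big(-\frac{|\xi|^2}{DA_vq^2N|\zeta|^2}\Big)\ll A_vq^2N|\zeta|\ll T^2q\sqrt N.\qedhere
\]
\end{proof}

\section{Major Arc Analysis}

Let $N<m\le2N$ and $n=n_0+Lm$. Since $i/(2\pi\zeta)=\int_0^\infty e^{-2\pi t/N}e(t\beta)\,dt$, Fourier inversion and an integration by parts in the tails give
\[
\int_{|\beta|\le1/(q\sqrt N)}\frac{i\,e(-m\beta)}{2\pi\zeta}\,d\beta=e^{-2\pi m/N}+O\Big(\frac q{\sqrt N}\Big).
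\]
We have $\kappa_v-m=(a_v-n)/L$, so Lemma \ref{gauss} yields
\begin{equation}\label{MN}
\mathcal M_N(m)=e^{-2\pi m/N}\sum_{v\in\Omega}\omega(v)\mathfrak S_v(n)+O\Big(\frac{Q_0^2}{\sqrt N}\Big),\qquad
\mathfrak S_v(n)=\sum_{\substack{q\le Q_0\\(q,Ma_v)=1}}\frac{\chi(q)}q\,c_q(a_v-n).
\end{equation}

It is enough to average $\mathfrak S_v(n)$ over the last digit. Fix $w_1,\dots,w_{J+1}$, and write $\mathbb E$ for the average over $w=w_{J+2}$. Then $v=(x_w,y)$ in the notation of Lemma \ref{sieve}, where $t=t_{J+1}$ and $y=t_{J+2}$ are fixed and $y$ is primitive.

\begin{lemma}\label{average}
There are numbers $\lambda_p\in[0,1]$, depending on the fixed digits, such that for $q\le Q_0$ prime to $M$,
\[
\mathbb E\big[\mathbf 1\{(a_v,q)=1\}\,c_q(a_v-n)\big]=\frac{\mu(q)c_q(n)}{\varphi(q)}\prod_{p\mid q}\lambda_p+O(q^3W^{-1/2}N^\ve).
\]
\end{lemma}

\begin{proof}
Call a class $w$ modulo $q$ \emph{good} if $(|x_w|^2,q)=1$. Let $\pi_p$ be the proportion of good classes modulo $p$, so that there are $q^2\prod_{p\mid q}\pi_p$ good classes modulo $q$. By Lemma \ref{sieve} for the moduli $q$ and $1$, each of them has probability
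\[
\frac1{q^2}\prod_{p\mid q,\ p\,\nmid\,|y|^2}\Big(1-\frac1{p^2}\Big)^{-1}+O(W^{-1/2}N^\ve).
\]
Put $\lambda_p=\pi_p$ if $p$ divides $|y|^2$, and $\lambda_p=\pi_p/(1-p^{-2})$ otherwise. In the second case one class modulo $p$ has $p\mid x_w$, so $\lambda_p\le1$ in both cases.

The mean of $c_q(a-n)$ over the reduced residues $a$ modulo $q$ is $\mu(q)c_q(n)/\varphi(q)$. It remains to show that $|x_w|^2$ takes each reduced residue equally often as $w$ runs over the good classes. We may assume that $q$ is a power of a prime $p\nmid M$.

If $p$ does not divide $|y|^2$, then $x_w$ runs once over $(\cO/q\cO)^\times$. The norm is a homomorphism from this group to $(\Z/q\Z)^\times$. It is onto, since $z_1^2+Dz_2^2$ represents every unit modulo $p$, and the solutions lift by Hensel's lemma.

Suppose that $p$ divides $|y|^2$. As $p\nmid y$, the number $-D$ is a nonzero square modulo $p$. So $\cO/q\cO\cong(\Z/q\Z)^2$, and the norm is the product of the two components. Exactly one component of $y$, say the first, is divisible by $p$. By \eqref{unimod}, the first component of $x_w$ is then always a unit. The second component is uniformly distributed and independent of the first. The claim follows.
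\end{proof}

We multiply by $\chi(q)/q$ and sum over $q\le Q_0$ prime to $M$. The errors add up to $O(Q_0^3W^{-1/2}N^\ve)=O(N^\ve/Q_0)$. Since $\varphi(q)\gg q^{1/2}$, we can complete the sum using \eqref{tail} with $\sigma=3/2$. This gives
\[
\mathbb E\,\mathfrak S_v(n)=\prod_{p\nmid M}\Big(1-\frac{\chi(p)\lambda_p\,c_p(n)}{p(p-1)}\Big)+O(N^\ve Q_0^{-1/2}).
\]
Whatever the fixed digits are, the product is at least
\[
\prod_{p>2}\Big(1-\frac1{p(p-1)}\Big)\prod_{p\mid n}\Big(1-\frac1p\Big)\gg\frac1{\log N}.
\]
Together with \eqref{MN} and \eqref{param}, this proves the following.

\begin{proposition}\label{major}
If $N$ is large and $N<m\le2N$, then $\mathcal M_N(m)\gg1/\log N$.
\end{proposition}

\section{Minor Arc Analysis}

\begin{proposition}\label{minor}
We have $\sum_{m\in\Z}|\mathcal E_N(m)|^2\ll N^{1+\ve}/Q_0$.
\end{proposition}

Let $\nu(\theta)\le6$ be the number of minor arcs containing $\theta$. Let $R_a(m)$ be the part of \eqref{R} coming from the vectors with $a_v=a$. Off the major arcs we have $G=0$ and $\nu\ge1$, so Parseval's identity gives
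\[
\sum_m|\mathcal E_N(m)|^2=\int_0^1|\widehat R-G|^2\,d\theta\le\int_{\text{major}}|\widehat R-G|^2\,d\theta+\int_0^1\nu\,|\widehat R|^2\,d\theta=I_1+I_2+I_3 .
\]
Here $I_1$ is the integral over the major arcs, and
\[
I_2=\sum_a\int_0^1\nu\,|\widehat{R_a}|^2\,d\theta,\qquad
I_3=\sum_{\substack{v,v'\in\Omega\\a_v\ne a_{v'}}}\omega(v)\omega(v')\int_0^1\nu\,F_v\overline{F_{v'}}\,d\theta .
\]

\subsection{Estimate for $I_1$}
By Lemmas \ref{gauss} and \ref{poisson}, $\widehat R-G\ll T^4\sqrt N$ on the major arcs. Their total length is at most $2Q_0/\sqrt N$. Hence
\begin{equation}\label{I1}
I_1\ll T^8Q_0\sqrt N .
\end{equation}

\subsection{Estimate for $I_2$}
A pair $(v,z)$ counted by $R_a(m)$ gives two elements $x$ and $s+Mzx$ of $\cO$, of norms $a$ and $n_0+Lm-a$. By Lemma \ref{ensemble} these two elements determine $(v,z)$. So there are $O(m^\ve)$ such pairs. By the same lemma, each has weight $O(e^{-2\pi m/N}/W)$. Thus $R_a(m)\ll N^\ve/W$ for all $a$ and $m$. Lemma \ref{poisson} with $q=1$ gives $\widehat R(0)\ll N$. By Parseval's identity,
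\begin{equation}\label{I2}
I_2\le6\sum_{a,m}R_a(m)^2\ll\frac{N^\ve}W\sum_{a,m}R_a(m)=\frac{N^\ve}W\widehat R(0)\ll\frac{N^{1+\ve}}W .
\end{equation}

\subsection{Estimate for $I_3$}
Fix $v,v'\in\Omega$ with $h=a_v-a_{v'}\ne0$. Note that $h\ll T^2$ and $\kappa_v-\kappa_{v'}=h/L$. By Lemma \ref{poisson},
\begin{equation}\label{pair}
\int_0^1\nu\,F_v\overline{F_{v'}}\,d\theta=\sum_{Q_0<q\le\sqrt N}\ \sum_{\xi,\xi'\in\Z^2}K(q,\xi,\xi')\int_{|\beta|\le1/(q\sqrt N)}\cJ_v(\beta,q,\xi)\overline{\cJ_{v'}(\beta,q,\xi')}\,d\beta,
\end{equation}
where
\[
K(q,\xi,\xi')=\sideset{}{'}\sum_{r(q)}S_v(q,r,\xi)\overline{S_{v'}(q,r,\xi')} .
\]

First take $\xi=\xi'=0$. By Lemma \ref{gauss}, $K(q,0,0)$ is either $0$ or $c_q(h)/q^2$. The integral over $\beta$ is at most $\int_{\mathbb R}|\zeta|^{-2}d\beta=\pi N$ in absolute value. By \eqref{tail} with $\sigma=2$, these terms contribute $O(N^{1+\ve}/Q_0)$.

For the other terms, write $q=q_1q_2$, where every prime factor of $q_1$ divides $A_vA_{v'}$ and $(q_2,A_vA_{v'})=1$. Choose $k_1,k_2\in\Z$ with $k_1q_2+k_2q_1=1$. The Chinese remainder theorem gives $S_v(q,r,\xi)=S_v(q_1,k_1r,k_1\xi)S_v(q_2,k_2r,k_2\xi)$, and hence
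\[
K(q,\xi,\xi')=K(q_1,k_1\xi,k_1\xi')\,K(q_2,k_2\xi,k_2\xi').
\]
The first factor is $O(T^4/q_1)$ by Lemma \ref{gauss}. By \eqref{gaussformula}, the second has absolute value
\[
\frac1{q_2^2}\,\Big|\sideset{}{'}\sum_{r(q_2)}e_{q_2}\Big(\frac{hr}L+\frac br\Big)\Big|
\]
for some integer $b$. As $(h,q_2)\le|h|\ll T^2$, Weil's bound \eqref{classical} gives
\[
K(q,\xi,\xi')\ll T^5N^\ve q_1^{-1}q_2^{-3/2}.
\]
On the other hand, Lemma \ref{poisson} gives
\[
\sum_{(\xi,\xi')\ne(0,0)}\int|\cJ_v\cJ_{v'}|\,d\beta\ll\int_{|\beta|\le1/(q\sqrt N)}\Big(\frac{T^2q\sqrt N}{|\zeta|}+T^4q^2N\Big)d\beta\ll T^4qN^{1/2+\ve}.
\]
So the terms with $(\xi,\xi')\ne(0,0)$ contribute to \eqref{pair}
\[
\ll T^9N^{1/2+\ve}\sum_{q_1}\ \sum_{q_2\le\sqrt N/q_1}q_2^{-1/2}\ll T^9N^{3/4+\ve}\prod_{p\mid A_vA_{v'}}(1-p^{-1/2})^{-1}\ll T^9N^{3/4+\ve}.
\]
Since $\omega$ is a probability measure, we conclude that
\begin{equation}\label{I3}
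I_3\ll N^{1+\ve}/Q_0+T^9N^{3/4+\ve}.
\end{equation}
As $Q_0\le W\le T=N^{1/100}$, Proposition \ref{minor} follows from \eqref{I1}, \eqref{I2} and \eqref{I3}.\qed

\section{Proof of the Main Theorem}\label{final}

If $N<m\le2N$ and $n_0+Lm\notin\Phi(V)$, then $R(m)=0$, so $|\mathcal E_N(m)|\gg1/\log N$ by Proposition \ref{major}. By Proposition \ref{minor} and \eqref{param}, the number of such $m$ is $\ll N^{1+\ve}/Q_0\ll N^{1-\eta}$. We sum over dyadic ranges and recall that $L\mid M^2$. For each regular $v_0$ we obtain
\begin{equation}\label{class}
\#\{1\le n\le N:\ n\equiv\Phi(v_0)\ (\mathrm{mod}\ M^2),\ n\notin\Phi(V)\}\ll N^{1-\eta}.
\end{equation}

By Lemma \ref{regular}, we can choose one regular $v_0$ for each of the finitely many classes of $\Phi(V)$ modulo $M^2$. Let $\mathcal A'$ be the set of positive integers in $H(\Gamma)+M^2\Z$, so that $H(\Gamma)\subset\mathcal A(\Gamma)\subset\mathcal A'$. Suppose that $k\in\mathcal A'\setminus H(\Gamma)$. By \eqref{Phi}, the integer $Ek$ lies in one of these classes but not in $\Phi(V)$. So \eqref{class} gives
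\[
\#\big((\mathcal A'\setminus H(\Gamma))\cap[0,N]\big)\ll N^{1-\eta}.
\]
In particular, for $k\in\mathcal A'$ and $q\ge1$, the progression $k+qM^2\Z$ meets $H(\Gamma)$. Hence $\mathcal A(\Gamma)=\mathcal A'$. This set has $\gg N$ elements in $[0,N]$ for large $N$, and Theorem \ref{main} follows.\qed

\end{document}
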